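\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathtools, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AX}{\mathbf{Ax}}
\newcommand{\CAT}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conj}[2]{\prescript{#1}{}{#2}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
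\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Miy}{Miy}
\newcommand{\UMiy}{\widehat{\Miy}}
\newcommand{\MMiy}{\Miy^{\min}}

\begin{document}
\title{Functorial covers of Miyamoto groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Medts, Peacock, Shpectorov and Van Couwenberghe proved that the universal Miyamoto group is a functor on the axial decomposition algebras that are Miyamoto-stable and of unique type. We strengthen this result in three ways.
(1) We remove both hypotheses. Their functor extends to all axial decomposition algebras, as a central extension of the Miyamoto group, whenever the eigenvalues separate the grading. This covers all axial algebras over a field. Over a field, and for non-degenerate fusion laws, the condition is also necessary.
(2) We show that there is a smallest functorial cover. For finite separating fusion laws and finite-dimensional algebras it is a linear group, and it is a finite central extension of the Miyamoto group if the latter has reductive Zariski closure.
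(3) We determine the universal Miyamoto group of the Jordan algebra $M_n(k)^+$ for $n \geq 3$, a problem left open by these authors. It is a central extension of the group of matrices of determinant $\pm 1$ by $K_2(k)/\{-1,k^\times\}$.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

The Monster was constructed by Robert Griess in 1982 as a group of automorphisms of a commutative non-associative algebra \cite{Gri82}. Its $2A$-involutions can be read off from the eigenspaces of certain idempotents. Masahiko Miyamoto found the same mechanism in vertex operator algebras \cite{Miy96}, and it is built into the \emph{axial algebras} of Jonathan Hall, Felix Rehren and Sergey Shpectorov \cite{HRS15}. When the fusion law is graded, each axis gives rise to automorphisms, and together these generate the \emph{Miyamoto group}.

A product of Miyamoto maps can be trivial on a subalgebra without being trivial on the whole algebra, so the Miyamoto group is not a functor. To repair this, Tom De Medts, Simon Peacock, Sergey Shpectorov and Michiel Van Couwenberghe introduced \emph{axial decomposition algebras} and a central extension $\UMiy$ of the Miyamoto group, the \emph{universal Miyamoto group}. They proved that $\UMiy$ is a functor on the algebras that are \emph{Miyamoto-stable} and \emph{of unique type} \cite[Theorem~6.12]{DPSV}. We know of no later improvement of this theorem. They left open the structure of $\UMiy$ for the Jordan algebra of $n \times n$ matrices \cite[Example~6.13]{DPSV}.

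Both hypotheses are restrictive. The first usually fails for an axial algebra given by a small generating set of axes, and the second fails already for $2 \times 2$ matrices. In this paper we decide when they can be removed, and we study how small a functorial cover can be.

\smallskip

Section~\ref{se:functors} recalls the setting and makes the notion of a functorial cover precise.

In section~\ref{se:cover}, we extend the functor of \cite{DPSV} to \emph{all} axial decomposition algebras (Theorem~\ref{thm:functor}). The extension is a central cover of the Miyamoto group as soon as the eigenvalue of a component determines how the Miyamoto maps act on it; we then call the evaluation map \emph{separating}. This is automatic for axial algebras over a field. Theorem~\ref{thm:sharp} shows that it is the exact condition: without it, no central functor exists at all. Our group generalizes the one that De Medts and Van Couwenberghe attached to a Miyamoto-closed $\Z/2\Z$-graded axial algebra \cite[Definition~3.5]{DV}. In that special case, functoriality follows readily from their work.

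In section~\ref{se:minimal}, we construct the smallest functorial cover $\MMiy$. For a finite separating fusion law and a finite-dimensional algebra, it is a \emph{linear} group (Theorem~\ref{thm:linear}). If moreover the Miyamoto group has reductive Zariski closure, then the cover has \emph{finite} kernel (Theorem~\ref{thm:finite}). The universal Miyamoto group has neither property.

Section~\ref{se:kernel} describes the universal Miyamoto group in terms of the Schur multiplier. The method is adapted from the theory of groups presented by conjugation relations; see \cite{Eis14, Woo21, HL25}.

In section~\ref{se:matrix}, we solve the problem about matrix algebras. For $n \geq 3$ and any field $k$ of characteristic not $2$, Theorems~\ref{thm:K2} and~\ref{thm:Jmin} give
\[ \UMiy(M_n(k)^+) \cong \bigl(\St_n(k)/\{-1,k^\times\}\bigr) \rtimes \Z/2\Z, \qquad \MMiy(M_n(k)^+) \cong \SL_n^\pm(k). \]
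Here $\St_n(k)$ is the Steinberg group and $\SL_n^\pm(k)$ is the group of matrices of determinant $\pm 1$. For related computations with symplectic transvections, see \cite{Nos15}.

\begin{notation}
We write $\conj{g}{h} := ghg^{-1}$ and $[g,h] := ghg^{-1}h^{-1}$. If $H \to G$ is a central extension, then $G$ acts on $H$ by conjugation with arbitrary lifts. Every homomorphism between two central extensions of $G$ that lies over the identity of $G$ is equivariant for this action.
\end{notation}

\section{Miyamoto functors}\label{se:functors}

Apart from Definition~\ref{def:functor}, the notions in this section come from \cite{DPSV}.

We fix a commutative ring $R$ and a \emph{fusion law}, i.e., a set $X$ with a map $* \colon X \times X \to 2^X$. We also fix the following data:
\begin{itemize}
\item a \emph{unit} $e \in X$, so $e * x$ and $x * e$ are contained in $\{x\}$ for all $x \in X$;
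\item an \emph{evaluation map} $\lambda \colon X \to R \colon x \mapsto \lambda_x$;
\item a \emph{grading} $\xi \colon X \to \Gamma$ by a group $\Gamma$, so $\xi(z) = \xi(x)\xi(y)$ for all $z \in x * y$;
\item a subgroup $\Y \leq \Hom(\Gamma, R^\times)$.
\end{itemize}
For $\chi \in \Y$ and $x \in X$, we write $\chi_x := \chi(\xi(x))$. Algebras need not be commutative, associative or unital.

\begin{definition}
An \emph{axial decomposition algebra} is an $R$-algebra $A$ with an index set $\I$ and, for each $i \in \I$, a decomposition $A = \bigoplus_{x \in X} A^i_x$ and a non-zero \emph{axis} $a_i \in A^i_e$, such that
\[ A^i_x A^i_y \subseteq \bigoplus_{z \in x * y} A^i_z \qquad \text{and} \qquad a_i b = \lambda_x b \ \text{ for all } b \in A^i_x. \]
A \emph{morphism} $f = (\varphi,\psi) \colon A \to B$ consists of an algebra homomorphism $\varphi$ and a map $\psi$ of index sets such that $\varphi(A^i_x) \subseteq B^{\psi(i)}_x$ and $\varphi(a_i) = b_{\psi(i)}$, where the $b_j$ are the axes of $B$. We denote the resulting category by $\AX$.
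\end{definition}

\begin{definition}
Let $A \in \AX$.
\begin{enumerate}[(i)]
\item The \emph{Miyamoto map} $\tau_{i,\chi} \in \Aut(A)$ is multiplication by $\chi_x$ on each $A^i_x$. These maps generate the \emph{Miyamoto group} $\Miy(A)$. We write $\tau_i$ for the homomorphism $\Y \to \Miy(A) \colon \chi \mapsto \tau_{i,\chi}$.
\item We call $A$ \emph{Miyamoto-closed} if the Miyamoto maps permute the $\Gamma$-gradings of $A$ induced by the given decompositions. Then the set $\{\tau_i \mid i \in \I\}$ is invariant under conjugation by $\Miy(A)$.
\item We call $A$ \emph{Miyamoto-stable} if each Miyamoto map is part of an automorphism of $A$ in $\AX$. Then $A$ is Miyamoto-closed, and for each $g \in \Miy(A)$ there is a permutation $\pi_g$ of $\I$ with
\begin{equation}\label{eq:stable}
g(a_i) = a_{\pi_g(i)} \quad \text{and} \quad \conj{g}{\tau_i} = \tau_{\pi_g(i)} \quad \text{for all } i \in \I.
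\end{equation}
\item We call $A$ \emph{of unique type} if $i \mapsto a_i$ and $i \mapsto \tau_i$ are injective.
\end{enumerate}
We let $\CAT$ be the full subcategory of Miyamoto-stable algebras of unique type.
\end{definition}

Let $F(A)$ be the free product of copies $\{ t_{i,\chi} \mid \chi \in \Y \}$ of $\Y$, one for each $i \in \I$. There is an epimorphism $F(A) \to \Miy(A) \colon w \mapsto \overline{w}$ sending $t_{i,\chi}$ to $\tau_{i,\chi}$; let $N(A)$ be its kernel. A morphism $f = (\varphi,\psi)$ induces $f_* \colon F(A) \to F(B) \colon t_{i,\chi} \mapsto t_{\psi(i),\chi}$. Checking on generators and components, we see that
\begin{equation}\label{eq:equiv}
\varphi \circ \overline{w} = \overline{f_*(w)} \circ \varphi \quad \text{for all } w \in F(A).
\end{equation}

\begin{definition}\label{def:functor}
A \emph{Miyamoto functor} on a full subcategory $\mathcal{D}$ of $\AX$ assigns to each $A \in \mathcal{D}$ a quotient $H(A) = F(A)/K_H(A)$ with $K_H(A) \leq N(A)$, such that $f_*(K_H(A)) \leq K_H(B)$ for all $f \colon A \to B$ in $\mathcal{D}$. It is \emph{central} if each epimorphism $H(A) \to \Miy(A)$ has central kernel.
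\end{definition}

If $A$ is Miyamoto-closed, its \emph{universal Miyamoto group} $\UMiy(A)$ is the quotient of $F(A)$ by the relations
\begin{equation}\label{eq:umiy}
\conj{w}{t_{i,\chi}} = t_{j,\chi} \ \ (\chi \in \Y) \qquad \text{whenever } \conj{\overline{w}}{\tau_i} = \tau_j .
\end{equation}
In \cite{DPSV}, $w$ runs over the generators $t_{l,\eta}$ only. We may equally let $w$ run over all of $F(A)$: since $A$ is Miyamoto-closed, the relation for a word follows by conjugating with one letter at a time. In our terminology, \cite[Proposition~6.7 and Theorem~6.12]{DPSV} say that $\UMiy$ is a central Miyamoto functor on $\CAT$.

\begin{example}\label{ex:Jn}
Let $R = k$ be a field of characteristic not $2$. Consider the Jordan fusion law on $\{1, 0, \frac12\}$, with its $\Z/2\Z$-grading and $\Y \cong \Z/2\Z$; we omit the non-trivial character from the notation. Let $J_n := M_n(k)^+$, with all rank one idempotents $p$ as axes and with their Peirce decompositions. Then $\tau_p$ is conjugation by the reflection $r_p := 1 - 2p$. Hence $J_n$ is Miyamoto-stable, and $J_n \in \CAT$ for $n \geq 3$.

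The map $a \mapsto \diag(a,0)$ gives a morphism $J_n \to J_{n+1}$. The axes $E_{11}$ and $E_{22}$ have the same Miyamoto map on $J_2$, but not on $J_3$. So $J_2 \to J_3$ does not induce a homomorphism $\UMiy(J_2) \to \UMiy(J_3)$. Outside $\CAT$, the definition of $\UMiy$ therefore has to be changed.
\end{example}

\section{The axial cover}\label{se:cover}

A morphism preserves equalities between axes, but not equalities between Miyamoto maps. We therefore let the axes decide which relations to impose.

\begin{definition}
Let $A \in \AX$.
\begin{enumerate}[(i)]
\item The \emph{axial cover} $U(A)$ is the quotient of $F(A)$ by the relations
\begin{equation}\label{eq:U}
\conj{w}{t_{i,\chi}} = t_{j,\chi} \ \ (\chi \in \Y) \qquad \text{whenever } w \in F(A) \text{ and } \overline{w}(a_i) = a_j .
\end{equation}
\item We call $A$ \emph{coherent} if $g(a_i) = a_j$ implies $\conj{g}{\tau_i} = \tau_j$, for all $g \in \Miy(A)$ and $i,j \in \I$.
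\item We call $\lambda$ \emph{separating} if $\chi_x - \chi_y \in (\lambda_x - \lambda_y)R$ for all $x,y \in X$ and $\chi \in \Y$.
\end{enumerate}
\end{definition}

Over a field, $\lambda$ is separating if and only if $\lambda_x = \lambda_y$ implies $\chi_x = \chi_y$ for all $\chi \in \Y$. For axial algebras, $\lambda$ is injective, so this always holds.

\begin{theorem}\label{thm:functor}
\begin{enumerate}[\rm (i)]
\item $U$ is a functor from $\AX$ to the category of groups, and $U(A) = \UMiy(A)$ for all $A \in \CAT$.
\item $U$ is a central Miyamoto functor on the full subcategory of coherent algebras. This subcategory contains every Miyamoto-stable algebra with pairwise distinct axes.
\item If $\lambda$ is separating, then every algebra is coherent. In this case, $U$ is a central Miyamoto functor on all of $\AX$.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}[\rm (i)]
\item If $\overline{w}(a_i) = a_j$, then $\overline{f_*(w)}(b_{\psi(i)}) = b_{\psi(j)}$ by \eqref{eq:equiv}. So $f_*$ maps defining relations to defining relations. If $A \in \CAT$, then by \eqref{eq:stable} the conditions in \eqref{eq:umiy} and \eqref{eq:U} are both equivalent to $j = \pi_{\overline{w}}(i)$.
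\item Coherence says that the relations \eqref{eq:U} hold in $\Miy(A)$. If $w \in N(A)$, then $\overline{w}(a_i) = a_i$ for all $i$, so the image of $w$ commutes with all generators of $U(A)$. The last claim follows from \eqref{eq:stable}.
\item Suppose that $g(a_i) = a_j$ and let $b \in g(A^i_x)$, so that $a_j b = \lambda_x b$. Write $b = \sum_y b_y$ with $b_y \in A^j_y$. Comparing components gives $(\lambda_x - \lambda_y) b_y = 0$, and hence $(\chi_x - \chi_y) b_y = 0$, for all $y$. Therefore $\tau_{j,\chi}(b) = \chi_x b = \conj{g}{\tau_{i,\chi}}(b)$. Since the submodules $g(A^i_x)$ span $A$, we get $\conj{g}{\tau_i} = \tau_j$. \qedhere
\end{enumerate}
\end{proof}

For $\UMiy$ itself, the failure seen in Example~\ref{ex:Jn} is the only possible one.

\begin{proposition}
Let $f = (\varphi,\psi) \colon A \to B$ be a morphism, where $A$ is Miyamoto-stable and $B$ is Miyamoto-closed and coherent. Then $f_*$ induces a homomorphism $\UMiy(A) \to \UMiy(B)$ if and only if $\tau_i = \tau_j$ implies $\tau_{\psi(i)} = \tau_{\psi(j)}$.
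\end{proposition}
\begin{proof}
Taking $w = 1$ in \eqref{eq:umiy} shows that the condition is necessary. Assume that it holds, and let $\conj{\overline{w}}{\tau_i} = \tau_j$. Put $l := \pi_{\overline{w}}(i)$ and $g := \overline{f_*(w)}$. Then $\tau_l = \tau_j$ by \eqref{eq:stable}, and $g(b_{\psi(i)}) = b_{\psi(l)}$ by \eqref{eq:equiv}. As $B$ is coherent, $\conj{g}{\tau_{\psi(i)}} = \tau_{\psi(l)} = \tau_{\psi(j)}$. So $f_*$ preserves the relations \eqref{eq:umiy}.
\end{proof}

We now show that the hypothesis in Theorem~\ref{thm:functor}(iii) cannot be weakened, whichever construction one uses. Call the fusion law \emph{non-degenerate} if $\xi(e) = 1$ and $x \in e * x$ whenever $\lambda_x \neq 0$. This is a mild condition. The first part holds unless $e * x = x * e = \emptyset$ for all $x$. Over a field, an element $x$ that violates the second part has $A^i_x = 0$ in every algebra, and can be discarded.

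\begin{theorem}\label{thm:sharp}
Assume that the fusion law is non-degenerate, and that $R$ is a field or $\Gamma$ is finite with $|\Gamma| \in R^\times$. Let $\mathcal{S}$ be the full subcategory of Miyamoto-stable algebras. The following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\lambda$ is separating;
\item the functor $\UMiy$ on $\CAT$ extends to a central Miyamoto functor on $\AX$;
\item the functor $\UMiy$ on $\CAT$ extends to a Miyamoto functor on $\mathcal{S}$;
\item there is a central Miyamoto functor on $\mathcal{S}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:functor}, (a) implies (b), and clearly (b) implies (c) and (d). Assume that (a) fails. Choose $x,y,\chi$ such that $u := \chi_x$ and $v := \chi_y$ are distinct in $\overline{R} := R/(\lambda_x - \lambda_y)R$.

We claim that $(u-v)^2 \neq 0$ in $\overline{R}$. This is clear if $R$ is a field. Otherwise, put $\zeta := uv^{-1}$ and $\epsilon := |\Gamma|^{-1} \sum_{r=0}^{|\Gamma|-1} \zeta^r$. Then $(1-\zeta)\epsilon = 0$ and $1 - \epsilon \in (1-\zeta)R$. Hence $1 - \zeta \in (1-\zeta)^2 R$, and the claim follows.

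Let $V$ be the free $R$-module on $a_1,a_2$, let $W$ be the free $\overline{R}$-module on $m_0,m_1,m_2$, and put $B := V \oplus W$. Let $\varepsilon \colon B \to R$ be the linear map with $\varepsilon(a_i) = 1$ and $\varepsilon(W) = 0$. Let $\Lambda \colon B \to B$ act as $\lambda_e$ on $V$ and as $\lambda_x$ (equivalently, $\lambda_y$) on $W$. Define a product by $bb' := \varepsilon(b)\Lambda(b')$, and two decompositions by placing summands in degrees as follows:
\[
\begin{array}{c|ccc}
 & e & x & y \\ \hline
i = 1 & V & \langle m_0, m_1 \rangle & \langle m_2 \rangle \\
i = 2 & V & \langle m_1 \rangle & \langle m_0, m_1 + m_2 \rangle
\end{array}
\]
If $x$ or $y$ equals $e$, the corresponding summands are added. Then $a_i b = \lambda_z b$ for $b \in B^i_z$. Moreover, $B^i_z B = 0$ for $z \neq e$, and $B^i_e B^i_z \subseteq \lambda_z B^i_z$. By non-degeneracy, $B$ is an object of $\AX$ with axes $a_1,a_2$. We compute
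\[ (\tau_{1,\chi}\tau_{2,\chi} - \tau_{2,\chi}\tau_{1,\chi})(m_2) = -(u-v)^2 m_1 \neq 0. \]
Enlarge the index set to $\Miy(B) \times \{1,2\}$, where $(g,i)$ has axis $g(a_i)$ and decomposition $(g(B^i_z))_z$. This gives an algebra $B' \in \mathcal{S}$. The subalgebras $A_0 := V$ and $A_1 := V \oplus \langle m_0 \rangle$ inherit the two decompositions of $B$, and inclusion together with $i \mapsto (1,i)$ gives morphisms $A_0 \to B'$ and $A_1 \to B'$.

On $A_0$ and $A_1$, every Miyamoto map is trivial on $V$ and scalar on $\langle m_0 \rangle$. Hence $A_0, A_1 \in \mathcal{S}$, and $A_1 \in \CAT$ because $u \neq v$. If $H$ is a functor as in (c), then $t_{1,\chi}$ and $t_{2,\chi}$ commute in $H(A_1) = \UMiy(A_1)$ by \eqref{eq:umiy}. If $H$ is a functor as in (d), then they commute in $H(A_0)$, because $\Miy(A_0) = 1$. In both cases their images in $\Miy(B')$ commute, a contradiction.
\end{proof}

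\begin{remark}
If the fusion law is symmetric, then (a) and (d) remain equivalent when we restrict to commutative algebras. In the proof, use only $A_0$ and $B$, take $V$ free of rank one on $a_1 = a_2 = a$, and set $a^2 = \lambda_e a$, $am = ma = \lambda_x m$ and $mm' = 0$ for $m,m' \in W$.
\end{remark}

\section{The minimal Miyamoto group}\label{se:minimal}

We next ask how close to the Miyamoto group a functor can stay. Each morphism $f \colon A \to B$ makes $B$ into a module over the group algebra $R[F(A)]$, via $f_*$.

\begin{definition}
Let $\mathfrak{n}(A)$ be the intersection of the annihilators of these modules, over all morphisms $f \colon A \to B$ in $\AX$. The \emph{Miyamoto algebra} of $A$ is $\M(A) := R[F(A)]/\mathfrak{n}(A)$. The \emph{minimal Miyamoto group} $\MMiy(A)$ is the image of $F(A)$ in $\M(A)^\times$.
\end{definition}

\begin{proposition}\label{pr:min}
$\M$ is a functor and $\MMiy$ is a Miyamoto functor on $\AX$. If $H$ is any Miyamoto functor on $\AX$, then $H(A) \to \Miy(A)$ factors through $\MMiy(A)$. In particular, $\MMiy$ is central if $\lambda$ is separating.
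\end{proposition}
\begin{proof}
Composing morphisms shows that $f_*(\mathfrak{n}(A)) \subseteq \mathfrak{n}(B)$, and the identity morphism shows that $\MMiy(A)$ maps onto $\Miy(A)$. If $w \in K_H(A)$, then $f_*(w) \in K_H(B) \leq N(B)$ for every $f \colon A \to B$, so $w - 1 \in \mathfrak{n}(A)$. For the last claim, take $H = U$.
\end{proof}

The algebras $B$ in this definition can be arbitrarily large. The size of $\M(A)$ is nevertheless controlled by the following linear version of Dietzmann's lemma \cite[14.5.7]{Rob96}.

\begin{lemma}\label{le:dietzmann}
Let $C$ be a set of units in an associative algebra over a field, such that $c^N = 1$ and $c^{-1}Cc \subseteq C$ for all $c \in C$. If the span of $C$ has finite dimension $m$, then the subalgebra generated by $C$ has dimension at most $N^m$.
\end{lemma}
\begin{proof}
Choose a basis $c_1,\dots,c_m \in C$ of the span. Suppose that a word in these letters contains a factor $c_j c_i$ with $j > i$. The element $c_j c_i = c_i (c_i^{-1} c_j c_i)$ is a linear combination of the $c_i c_l$. So the word is a linear combination of lexicographically smaller words of the same length. By induction, the subalgebra is spanned by the words $c_1^{n_1} \dotsm c_m^{n_m}$, and we may take $0 \leq n_i < N$.
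\end{proof}

For the next two theorems, we assume that $R = k$ is a field, that $X$ and $\Gamma$ are finite and that $\lambda$ is separating. Then $\Y$ is finite, and its exponent $N$ is invertible in $k$.

\begin{theorem}\label{thm:linear}
Let $A \in \AX$ have finite dimension $d$. Then
\[ \dim \M(A) \leq N^m, \quad \text{where } m = |\Y| \binom{d + |X| - 1}{d}. \]
In particular, $\MMiy(A)$ is a linear group over $k$.
\end{theorem}
\begin{proof}
Choose a set of morphisms $(\varphi_\mu,\psi_\mu) \colon A \to B_\mu$ whose annihilators intersect in $\mathfrak{n}(A)$, and put $W := \bigoplus_\mu B_\mu$. Then $\M(A) \subseteq \End_k(W)$. For $a \in A$, let $\ad_a \in \End_k(W)$ be left multiplication by $\varphi_\mu(a)$ on each $B_\mu$. This depends linearly on $a$, and \eqref{eq:equiv} gives
\begin{equation}\label{eq:ad}
w \ad_a = \ad_{\overline{w}(a)} w \quad \text{for all } w \in \MMiy(A).
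\end{equation}
Since $\lambda$ is separating, for each $\chi \in \Y$ there is a polynomial $P_\chi$ of degree less than $|X|$ with $P_\chi(\lambda_x) = \chi_x$ for all $x$. Then $t_{i,\chi}$ acts on $W$ as $P_\chi(\ad_{a_i})$.

Let $C$ be the set of all conjugates of the $t_{i,\chi}$ in $\MMiy(A)$. By \eqref{eq:ad}, each element of $C$ has the form $P_\chi(\ad_a)$ with $a \in A$. For fixed $\chi$, this is a polynomial of degree less than $|X|$ in the $d$ coordinates of $a$, with coefficients in $\End_k(W)$. Hence $C$ spans a space of dimension at most $m$, and Lemma~\ref{le:dietzmann} applies.
\end{proof}

Let $K$ be an algebraic closure of $k$. We do not require reductive groups to be connected.

\begin{theorem}\label{thm:finite}
Let $A \in \AX$ be finite-dimensional, and assume that the Zariski closure $\mathbf{G}$ of $\Miy(A)$ in $\GL(A \otimes K)$ is reductive. Then $\MMiy(A) \to \Miy(A)$ is a central extension with finite kernel.
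\end{theorem}
\begin{proof}
We keep the notation of the previous proof. By Theorem~\ref{thm:linear}, the Zariski closure $\mathbf{M}$ of $\MMiy(A)$ in $(\M(A) \otimes K)^\times$ is a linear algebraic group. Since $A$ is an $\M(A)$-module, there is a surjective morphism $\mathbf{M} \to \mathbf{G}$. We show that its kernel $\mathbf{Z}$ is central and finite.

For fixed $a$, the identity \eqref{eq:ad} is polynomial in $w$, so it holds on $\mathbf{M}$. Hence $\mathbf{Z}$ commutes with each $\ad_a$, and therefore with each $t_{i,\chi}$. So $\mathbf{Z}$ is central. Since the $t_{i,\chi}$ generate a dense subgroup, we also have:
\begin{equation}\label{eq:exp}
\text{every commutative algebraic quotient of $\mathbf{M}$ has exponent dividing $N$.}
\end{equation}

Let $\mathbf{R}$ be the unipotent radical of $\mathbf{M}$. As $\mathbf{G}$ is reductive, $\mathbf{R} \leq \mathbf{Z}$. Suppose that $\mathbf{R} \neq 1$, and choose a closed subgroup $\mathbf{R}_1$ with $\mathbf{R}/\mathbf{R}_1 \cong \mathbb{G}_a$. Then $\mathbf{M}^\circ/\mathbf{R}_1$ is a central extension of the connected reductive group $\mathbf{M}^\circ/\mathbf{R}$ by $\mathbb{G}_a$. Since $\mathbb{G}_a$-torsors over affine varieties are trivial, this extension is given by a class in the rational cohomology group $H^2(\mathbf{M}^\circ/\mathbf{R}, K)$. That group vanishes for every connected reductive group \cite[II.4.11]{Jan03}. So the extension splits, and the quotient map $\mathbf{R} \to \mathbb{G}_a$ extends to a morphism $\theta \colon \mathbf{M}^\circ \to \mathbb{G}_a$.

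A connected reductive group has no non-trivial morphism to $\mathbb{G}_a$. Hence $\theta$ is unique, and so it is invariant under conjugation by $\mathbf{M}$. The group $\mathbf{Q} := \mathbf{M}/\ker\theta$ therefore has a central subgroup of finite index isomorphic to $(K,+)$. By Schur's theorem \cite[10.1.4]{Rob96}, $[\mathbf{Q},\mathbf{Q}]$ is finite. By \eqref{eq:exp}, it contains $NK = K$, which is absurd. Thus $\mathbf{R} = 1$.

It follows that $\mathbf{Z}^\circ$ is a torus. Let $\mu$ be one of its weights on $\M(A) \otimes K$, with weight space of dimension $r > 0$. This space is $\mathbf{M}$-invariant. Applying \eqref{eq:exp} to the determinant on it gives $\mu^{rN} = 1$, so $\mu = 1$. As the action is faithful, $\mathbf{Z}^\circ = 1$.
\end{proof}

The hypothesis on $\mathbf{G}$ holds whenever $A \otimes K$ is a semisimple $\Miy(A)$-module, for instance when $A$ is a real algebra with an invariant positive definite form. It cannot be omitted.

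\begin{example}
Let $k$ be infinite of characteristic not $2$, and take the Jordan fusion law. Let $E$ be the Clifford algebra on anticommuting generators $v,v_1,v_2$ with $v^2 = 1$ and $v_1^2 = v_2^2 = 0$. Let $A \subseteq E^+$ be the Jordan algebra spanned by $1,v,v_1,v_2$, with axes $\frac12(1-u)$ for $u \in v + kv_1 + kv_2$. Embed $A$ in $M_2(E)^+$ by $a \mapsto \diag(a,0)$. The Miyamoto map of $\frac12(1-u)$ is conjugation by $u$ on $A$, and conjugation by $\diag(u,1)$ on $M_2(E)^+$. For $s \in k$, the element
\[ [\,v(v + sv_1),\, v(v + v_2)\,] = 1 - 2s v_1 v_2 \]
is central in $E$. These elements act trivially on $A$, but in pairwise different ways on $M_2(E)^+$. So $\MMiy(A) \to \Miy(A)$ has infinite kernel.
\end{example}

\section{The kernel of the axial cover}\label{se:kernel}

The kernel of $U(A) \to \Miy(A)$ can be computed from the action of the Miyamoto group on the axes. For finite groups and conjugation relations alone, the analogous description uses the reduced Schur multiplier of Ellenberg, Venkatesh and Westerland \cite{Woo21}.

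We write $H_2(G) := H_2(G,\Z)$ and recall the following standard facts; see \cite{Bro82}. A central extension $Z \to H \to G$ gives a natural exact sequence
\begin{equation}\label{eq:five}
H_2(G) \xrightarrow{\ \delta\ } Z \to H^{\ab} \to G^{\ab} \to 0.
\end{equation}
Commuting elements $g,h \in G$ define a class $g \wedge h \in H_2(G)$, and $\delta(g \wedge h)$ is the commutator of lifts of $g$ and $h$. By the universal coefficient theorem, every homomorphism from $H_2(G)$ to an abelian group is the map $\delta$ of some central extension.

\begin{theorem}\label{thm:kernel}
Let $A$ be coherent, let $G := \Miy(A)$ and let $Z$ be the kernel of $U(A) \to G$. Choose $\I_0 \subseteq \I$ such that each $G$-orbit containing an axis contains $a_i$ for exactly one $i \in \I_0$. Let $G_i$ be generated by $\tau_i(\Y)$ and the stabilizer of $a_i$, and put
\[ P := \langle g \wedge \tau_{i,\chi} \mid i \in \I_0,\ g \in G_i,\ \chi \in \Y \rangle \leq H_2(G). \]
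Then there is an exact sequence
\[ 0 \to H_2(G)/P \to Z \to \bigoplus_{i \in \I_0} \Y \to G^{\ab} \to 0. \]
If $A$ is any Miyamoto-closed algebra, the same holds for $\UMiy(A)$, with the axes $a_i$ replaced by the homomorphisms $\tau_i$, on which $G$ acts by conjugation.
\end{theorem}
\begin{proof}
By coherence, $G_i$ centralizes $\tau_i(\Y)$, so $P$ is defined. Abelianizing \eqref{eq:U} gives $U(A)^{\ab} \cong \bigoplus_{i \in \I_0} \Y$. By \eqref{eq:five}, it remains to show that $\ker\delta = P$. The group $G_i$ fixes each $t_{i,\chi} \in U(A)$, so $P \leq \ker\delta$.

For the converse, embed $H_2(G)/P$ in a divisible abelian group $D$. Let $H$ be a central extension of $G$ by $D$ whose map $\delta$ is the natural map $H_2(G) \to D$. For $i \in \I_0$, the group $G_i$ acts trivially on the preimage of $\tau_i(\Y)$ in $H$. In particular, this preimage is abelian, so it splits over $D$. Hence $\tau_i$ lifts to a homomorphism $s_i \colon \Y \to H$ fixed by $G_i$.

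For $j \in \I$, write $a_j = g(a_i)$ with $i \in \I_0$ and put $s_j := \conj{g}{s_i}$. This does not depend on $g$, and it lifts $\tau_j$ by coherence. The assignment $t_{j,\chi} \mapsto s_j(\chi)$ respects \eqref{eq:U}, so it defines a homomorphism $U(A) \to H$ over $G$. Naturality of $\delta$ now gives $\ker\delta \leq P$. The proof for $\UMiy(A)$ is the same, using \eqref{eq:umiy}.
\end{proof}

\begin{example}
Take the Griess algebra with its $2A$-axes, which form a single orbit. The Monster $\mathbb{M}$ is perfect and has trivial Schur multiplier. So the universal Miyamoto group is $\mathbb{M} \times \Z/2\Z$.
\end{example}

\section{Matrix algebras}\label{se:matrix}

We return to Example~\ref{ex:Jn}, with $n \geq 3$. Write $U := U(J_n) = \UMiy(J_n)$, so that
\[ U = \langle\, t_p \mid t_p^2 = 1,\ t_p t_q t_p = t_{r_p q r_p} \,\rangle, \]
where $p$ and $q$ run over the rank one idempotents. Put $t_i := t_{E_{ii}}$, $r_i := r_{E_{ii}}$, $S := \SL_n^\pm(k)$ and $e_{ij}(s) := 1 + sE_{ij}$ for $i \neq j$. Let $\rho \colon U \to S$ be the homomorphism $t_p \mapsto r_p$. The element
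\begin{equation}\label{eq:y}
y_{ij}(s) := t_{E_{ii} - \frac{s}{2}E_{ij}} \, t_i
\end{equation}
maps to $e_{ij}(s)$, so $\rho$ is surjective. Its kernel acts trivially on $J_n$, so it is central. Thus $S$ acts on $U$, with $\conj{g}{t_p} = t_{gpg^{-1}}$.

The \emph{Steinberg group} $\St_n(k)$ has generators $x_{ij}(s)$, for $i \neq j$ and $s \in k$, and relations
\begin{align*}
x_{ij}(s)x_{ij}(s') &= x_{ij}(s+s'), \\
[x_{ij}(s), x_{lm}(s')] &= 1 && (j \neq l,\ i \neq m), \\
[x_{ij}(s), x_{jl}(s')] &= x_{il}(ss') && (i \neq l).
\end{align*}
For $u \in k^\times$, put $w_{ij}(u) := x_{ij}(u)x_{ji}(-u^{-1})x_{ij}(u)$ and $h_{ij}(u) := w_{ij}(u)w_{ij}(-1)$. We use the following results of Steinberg and Matsumoto; see \cite{Mat69} and \cite[\S\S9, 11, 12]{Mil71}. For $n \geq 3$, the kernel of $\St_n(k) \to \SL_n(k) \colon x_{ij}(s) \mapsto e_{ij}(s)$ is central and equals $K_2(k)$. It is generated by the symbols
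\[ \{u,v\} := h_{ij}(uv) h_{ij}(u)^{-1} h_{ij}(v)^{-1}, \]
which are bimultiplicative and independent of $(i,j)$. If $k$ is finite, then $K_2(k) = 1$.

The next lemma follows Steinberg's method of lifting root subgroups to a central extension \cite[\S5]{Mil71}. The presence of the reflections lets it work for all $k$ and all $n \geq 3$.

\begin{lemma}\label{le:steinberg}
The elements $y_{ij}(s) \in U$ satisfy the Steinberg relations.
\end{lemma}
\begin{proof}
Let $V_{ij} := \rho^{-1}(e_{ij}(k))$. We first show that $[V_{ij},V_{lm}] = 1$ if $j \neq l$ and $i \neq m$.

Suppose that $(l,m) \neq (i,j)$, and choose $\nu \in \{i,j\} \setminus \{l,m\}$. The commutator $c(s)$ of lifts of $e_{ij}(s)$ and a fixed $e_{lm}(s')$ is central, and it is additive in $s$. The reflection $r_\nu$ inverts $e_{ij}(s)$ and centralizes $e_{lm}(s')$, so $c(s) = c(-s)$. Hence $c(s) = c(s/2)c(-s/2) = 1$. For the remaining case, choose $\nu \notin \{i,j\}$. We have just shown that $V_{ij}$ commutes with $V_{i\nu}$ and $V_{\nu j}$. Since $V_{ij} \leq [V_{i\nu},V_{\nu j}]\ker\rho$, the group $V_{ij}$ is abelian.

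It follows that $v \mapsto [v,t_i] = v\,(\conj{t_i}{v})^{-1}$ is an endomorphism of $V_{ij}$. By \eqref{eq:y}, it sends every lift of $e_{ij}(s/2)$ to $y_{ij}(s)$. So $y_{ij}$ is additive.

Finally, let $i,j,l$ be distinct and put $c(s) := [y_{ij}(s),y_{jl}(s')]$, a lift of $e_{il}(ss')$. Since $V_{il}$ is abelian and commutes with $V_{ij}$, the map $c$ is additive. Also $\conj{t_i}{c(s)} = c(-s)$. Therefore $c(s) = c(s/2)^2 = [c(s/2),t_i] = y_{il}(ss')$.
\end{proof}

Let $\sigma$ be the involutory automorphism of $\St_n(k)$ that sends $x_{ij}(s)$ to $x_{ij}(-s)$ if $1 \in \{i,j\}$ and fixes the other generators. It fixes each $h_{23}(u)$, and hence $K_2(k)$ pointwise. So $\widetilde{S} := \St_n(k) \rtimes \langle \sigma \rangle$ is a central extension of $S$ by $K_2(k)$, with $\sigma \mapsto r_1$. We write $\{-1,k^\times\}$ for the subgroup of all symbols $\{-1,u\}$.

\begin{theorem}\label{thm:K2}
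Let $k$ be a field of characteristic not $2$ and let $n \geq 3$. Then
\[ \UMiy(J_n) \cong \bigl(\St_n(k)/\{-1,k^\times\}\bigr) \rtimes \langle \sigma \rangle, \]
and $\ker\rho \cong K_2(k)/\{-1,k^\times\}$. If $n$ is odd, then $\UMiy(J_n) \cong \St_n(k)/\{-1,k^\times\} \times \Z/2\Z$.
\end{theorem}
\begin{proof}
We have $\sigma(w_{12}(u)) = w_{12}(-u) = w_{12}(u)^{-1}$. So $\sigma(h_{12}(u)) = h_{12}(-u)h_{12}(-1)^{-1}$, and therefore
\begin{equation}\label{eq:symbol}
[\sigma, h_{12}(u)] = \{-1,u\} \quad \text{in } \widetilde{S}.
\end{equation}
Put $\overline{S} := \widetilde{S}/\{-1,k^\times\}$. The group $S$ is transitive on the rank one idempotents. The stabilizer of $E_{11}$ is generated by $r_1$, the $e_{ij}(s)$ with $i,j \geq 2$, and the images $\diag(u,u^{-1},1,\dots,1)$ of the $h_{12}(u)$. By \eqref{eq:symbol}, it fixes $\sigma \in \overline{S}$. So for $p = gE_{11}g^{-1}$ with $g \in S$, the involution $\sigma_p := \conj{g}{\sigma} \in \overline{S}$ is well defined. It lifts $r_p$, and $\sigma_p \sigma_q \sigma_p = \sigma_{r_p q r_p}$. We obtain a homomorphism $\beta \colon U \to \overline{S} \colon t_p \mapsto \sigma_p$ over $S$.

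By \eqref{eq:y}, conjugation by $t_1$ acts on the $y_{ij}(s)$ as $\sigma$ acts on the $x_{ij}(s)$. Lemma~\ref{le:steinberg} thus gives a homomorphism $\widetilde{S} \to U$ over $S$ with $x_{ij}(s) \mapsto y_{ij}(s)$ and $\sigma \mapsto t_1$. The image of $h_{12}(u)$ fixes $E_{11}$, so it commutes with $t_1$. By \eqref{eq:symbol}, this homomorphism induces $\gamma \colon \overline{S} \to U$.

Both $\beta$ and $\gamma$ are $S$-equivariant, with $\beta(t_1) = \sigma$ and $\gamma(\sigma) = t_1$. The conjugates of $t_1$ generate $U$. The conjugates of $\sigma$ generate $\overline{S}$, because $x_{1j}(s) = [x_{1j}(s/2),\sigma]$ and $x_{j1}(s) = [x_{j1}(s/2),\sigma]$, and these elements generate $\St_n(k)$. So $\beta$ and $\gamma$ are mutually inverse.

The $t_i$ commute pairwise, so $z := t_1 \dotsm t_n$ satisfies $z^2 = 1$. As $\rho(z) = -1$ acts trivially on $J_n$, the element $z$ is central. If $n$ is odd, then $\rho(z) \notin \SL_n(k)$, so $U = \rho^{-1}(\SL_n(k)) \times \langle z \rangle$.
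\end{proof}

The part of $U$ that comes from $K_2(k)$ cannot be detected in any algebra, whether or not that algebra is a Jordan algebra or finite-dimensional.

\begin{theorem}\label{thm:Jmin}
Let $k$ be a field of characteristic not $2$ and let $n \geq 3$. Then $\MMiy(J_n) \cong \SL_n^\pm(k)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{pr:min}, $\MMiy(J_n)$ is a quotient of $U$. Through the morphism $J_n \to J_{n+1}$, an element $w \in U$ acts as conjugation by $\diag(\rho(w),1)$. This action has kernel $\ker\rho$. By Theorem~\ref{thm:K2}, it remains to show that for every morphism $(\varphi,\psi) \colon J_n \to B$, each symbol $\{u,v\}$ acts trivially on $B$. We may assume that $k$ is infinite.

The element $t_p$ acts on $B$ as $1 - 8\ad_{\varphi(p)} + 8\ad_{\varphi(p)}^2$. So by \eqref{eq:y}, $y_{ij}(s)$ acts as a polynomial in $s$ with coefficients in $\End_k(B)$. Hence $\{u,v\}$ acts as a Laurent polynomial in $u$ and $v$, say
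\[ c(u,v) = \sum_{|m| < m_0} u^m C_m(v), \]
where $m_0$ does not depend on $v$. Bimultiplicativity gives $c(u^{m_0},v) = c(u,v^{m_0})$. Comparing the coefficients of $u^{m m_0}$, we find $C_m(v) = 0$ for $m \neq 0$. Therefore $c(u,v) = c(1,v) = 1$.
\end{proof}

\begin{example}
\begin{enumerate}[(i)]
\item If $k$ is finite, then $\UMiy(J_n) \cong \SL_n^\pm(k)$.
\item If $k = \mathbb{C}$, then $\{-1,u\} = \{-1,\sqrt{u}\}^2 = 1$. So $\ker\rho \cong K_2(\mathbb{C})$, which is uncountable \cite[\S11]{Mil71}. Thus Theorem~\ref{thm:finite} fails for $\UMiy$.
\item If $k = \mathbb{Q}$, then $K_2(\mathbb{Q}) \cong \Z/2\Z \oplus \bigoplus_{\ell} \mathbb{F}_\ell^\times$, where $\ell$ runs over the odd primes \cite[\S11]{Mil71}. The subgroup $\{-1,\mathbb{Q}^\times\}$ has exponent $2$. By Dirichlet's theorem, $\UMiy(J_n)$ therefore contains an infinite elementary abelian $3$-group and an infinite elementary abelian $5$-group. So it is not linear over any field, in contrast with Theorem~\ref{thm:linear}.
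\end{enumerate}
\end{example}

\end{document}
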